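# A Short Proof of Doubly Logarithmic Regret for Persuading a Biased Receiver

Claude

*Autonomous unpublished manuscript*

## Abstract

A sender repeatedly persuades a receiver who acts on a mixture of the prior and the Bayesian posterior, with an unknown mixing weight. Pan, Zhao, Tambe and Chen showed that a polynomial-time sender can achieve $O(\log\log T)$ regret with general finite state and action spaces. We give a short proof of this guarantee, under the same hypotheses, using a simpler policy. The policy moves from an optimistic scheme toward a strictly obedient one, and stops as soon as obedience holds on a slightly trimmed uncertainty interval. The constraint that stops it tests the bias, and the probability of this test bounds the utility lost by moving. We also give a short proof of the matching $\Omega(\log\log T)$ lower bound.

## 1 Introduction

A system that advises people must decide what to tell them without knowing how much weight they will give its advice. Bayesian persuasion [2] describes the best message for a receiver who absorbs evidence fully. A receiver who stays close to her prior needs different messages, and the sender can learn how close she stays only by watching her act.

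Consider a monitoring service that advises a plant operator to continue, inspect, or shut down. An alert meant to prompt an inspection can fail in two ways: a skeptical operator ignores it, and a trusting one shuts down. The service must learn which alerts work while it is using them.

Pan, Zhao, Tambe and Chen [1] formalize this problem for a receiver whose belief is $\alpha^\star\nu+(1-\alpha^\star)\mu$. Here $\nu$ is the posterior, $\mu$ is the prior, and $\alpha^\star$ is unknown. Their main theorem gives $O(\log\log T)$ regret in polynomial time. The proof starts from a pessimistic scheme, decomposes its posteriors into vertices, and perturbs these into probes. It then applies a polyhedral error bound and repairs Bayes plausibility. A pessimistic scheme might lose utility while almost never sending an informative signal, so the proof also needs a dichotomy, obtained by compactness.

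**Our results.** We prove the same guarantee without these steps (Theorem 2). We start from an *optimistic* scheme and mix in just enough of a strictly obedient one. If $J$ is the current uncertainty interval, the constraint that determines the mixing weight gives
$$\text{mixing weight}\ \le\ \text{constant}\cdot|J|\cdot\Pr[\text{the round shortens }J].$$
Rounds that rarely teach the sender anything are therefore cheap, and no lower bound on the probability of learning is needed after localization.

The theorem in [1] is stated for their algorithm GSE. We obtain its conclusion with a different policy and do not analyze GSE. The hypotheses, benchmark, rate and polynomial running time are the same. As in [1], the constant depends on the instance and on $\alpha^\star$. We also reprove their lower bound (Theorem 1). No result of [1] is used in either proof.

**Related work.** The model and the division into three stages come from [1], and the step sizes come from posted pricing [3]. Retreating from an optimistic solution until it is safe is an idea from constrained bandits [7, 8]. Appendix A gives detailed credit.

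## 2 Problem Setup

**Primitives.** The state set $\Omega$ and action set $A$ are finite, with $|A|\ge2$. As in [1], the prior $\mu$ has full support. Put $p=\min_\omega\mu(\omega)$. The utilities $u_S,u_R$ are known, and we rescale both into $[0,1]$. This preserves best responses and changes regret by a constant factor. We write $u_S(a),u_R(a)$ for the corresponding vectors in $\mathbb R^\Omega$. Logarithms have base 2.

A signaling scheme amounts to a distribution of posteriors with mean $\mu$ [2]. We describe our schemes by *plans*. A plan is a family $x=(x_a)_{a\in A}$ of vectors in $\mathbb R_{\ge0}^\Omega$ with $\sum_a x_a\le\mu$ coordinatewise. To play it, the sender sends signal $a$ with probability $x_a(\omega)/\mu(\omega)$ in state $\omega$, and a spare signal with the remaining probability. Signal $a$ has probability $|x_a|:=\sum_\omega x_a(\omega)$ and posterior $x_a/|x_a|$. The *value* of the plan is
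$$U(x)=\sum_a u_S(a)\cdot x_a\in[0,1].$$

**Biased belief updating.** The receiver has a fixed bias $\alpha^\star\in(0,1]$ and best responds to $\alpha^\star\nu+(1-\alpha^\star)\mu$. Equivalently, she maximizes $u_R(a)\cdot(\nu+\lambda^\star\mu)$, where $\lambda^\star=1/\alpha^\star-1\ge0$. For $z\in\mathbb R^\Omega_{\ge0}$ and $\lambda\in\mathbb R$, define
$$g_{ab}(z,\lambda)=\big(u_R(a)-u_R(b)\big)\cdot\big(z+\lambda|z|\mu\big),\qquad c_{ab}=\big(u_R(a)-u_R(b)\big)\cdot\mu\in[-1,1].$$
For $z\ne0$, action $a$ is a best response to the posterior $z/|z|$ at parameter $\lambda$ exactly when $g_{ab}(z,\lambda)\ge0$ for all $b$. We use the following fact throughout:

> $g_{ab}$ is linear in $z$, and affine in $\lambda$ with slope $c_{ab}|z|$.

**Timing.** In each of $T\ge2$ rounds, the sender announces a scheme, a state is drawn from $\mu$, and the signal induces a posterior $\nu_t$. The sender then sees the receiver's action $a^\star(\nu_t)$. The sender's policy may depend on the instance, $T$ and the history, but not on $\alpha^\star$.

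**Objective and regret.** Let $V(\nu)=u_S(a^\star(\nu))\cdot\nu$. Let $\mathrm{OPT}$ be the supremum of $\mathbb E\,V(\nu)$ over distributions of posteriors with mean $\mu$. The regret is
$$\mathrm{Reg}_T=T\cdot\mathrm{OPT}-\mathbb E\sum_{t=1}^TV(\nu_t).$$
The *regret of a round* is $\mathrm{OPT}-\mathbb E[V(\nu_t)\mid\text{history}]$, which lies in $[0,1]$.

## 3 Warm-up: Paying for a Probe in the Binary Case

Let $\Omega=A=\{0,1\}$, and identify a belief with the probability of state 1. The sender earns 1 from action 1 and 0 from action 0. The receiver takes action 1 when her distorted belief is at least $q\in(\mu,1)$. This happens when $\nu\ge s$, where $s=\mu+(q-\mu)/\alpha^\star$. For $s\le1$, the optimal scheme splits $\mu$ into the posteriors $0$ and $s$, and earns $\mu/s$.

**The cost of a probe.** Suppose the sender knows that $s\in[\ell,r]\subseteq[q,1]$, and probes by splitting $\mu$ into $0$ and $m\in[\ell,r]$. The posterior $m$ appears with probability $\mu/m$. If the receiver accepts it, the shortfall from the optimistic value $\mu/\ell$ is
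$$\frac\mu\ell-\frac\mu m\ \le\ \frac{r-\ell}{q}\cdot\frac\mu m .$$
This is a constant times the interval length times the probability of the probe. Section 4 establishes an inequality of this form for every instance.

**Lower bound.** The doubly logarithmic rate is already necessary here.

**Theorem 1 (lower bound; cf. [1, Theorem 1]).** *For every binary instance $(\mu,q)$ and every randomized policy,*
$$\sup_{\alpha^\star}\mathrm{Reg}_T\ge\big(\mu q/4-o(1)\big)\log\log T .$$

The proof is in Appendix B and is independent of the upper bound.

## 4 General Setting: Safe Exploration by Optimistic Mixing

Call an action *relevant* if it is the unique best response to some posterior at the true bias. Let $A_{\rm rel}$ be the set of relevant actions, which the sender does not know. We work under the two hypotheses of [1].

**Assumption 1 (default action).** Exactly one action $a_0$ maximizes $u_R(a)\cdot\mu$.

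**Assumption 2 (tie-breaking).** The receiver always takes a relevant best response. Among these, she takes one that is best for the sender.

Assumption 1 gives $c_{a_0b}>0$ for all $b\ne a_0$. Define
$$\bar\lambda=\max_{\omega,\;b\ne a_0}\frac{u_R(b,\omega)-u_R(a_0,\omega)}{c_{a_0b}},\qquad
\sigma=\min_{a\in A_{\rm rel}}\ \max_{\nu\in\Delta(\Omega)}\ \min_{b\ne a}\ g_{ab}(\nu,\lambda^\star),\qquad
\gamma=\frac{p\,\sigma}{2|A|}.$$
The sender can compute $\bar\lambda$. The constants $\sigma$ and $\gamma$ are positive by the definition of relevance, and they appear only in the analysis. If $\bar\lambda<0$, the sender reveals nothing. Otherwise the sender runs Algorithm 1, whose two subroutines are defined below.

**Algorithm 1 (Optimistic Mixing).** Start with $J=[0,\bar\lambda]$. In each round, write $J=[\ell,r]$ and $|J|=r-\ell$, and do the following.

1. **Play** according to the length of $J$.
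   - *Localization*, if $|J|>1/\log T$: set $\eta=|J|/2$ and play $\mathrm{Test}(\ell+\eta)$.
   - *Safe exploration*, if $1/T<|J|\le1/\log T$: let $\eta$ be the largest number of the form $2^{-2^k}$, $k=0,1,2,\dots$, with $\eta\le|J|/2$. Play $\mathrm{Mix}(J,\eta)$.
   - *Commitment*, if $|J|\le1/T$: set $\eta=0$ and play $\mathrm{Mix}(J,0)$.
2. **Update.** Let $\Lambda$ be the set of $\lambda$ at which the observed action is a best response to the realized posterior. For each *cut point* $m\in\{\ell+\eta,\ r-\eta\}$:
   - if $\Lambda\subseteq[m,\infty)$, discard the part of $J$ below $m$;
   - if $\Lambda\subseteq(-\infty,m]$, discard the part of $J$ above $m$.

Since $\lambda^\star\in\Lambda$, the update never discards $\lambda^\star$.

**Theorem 2 (general upper bound; cf. [1, Theorem 2]).** *For every instance and every $\alpha^\star\in(0,1]$ satisfying Assumptions 1 and 2, Algorithm 1 runs in time polynomial in $T$ and the size of the instance, and $\mathrm{Reg}_T=O(\log\log T)$. More precisely, the regret is zero if $\lambda^\star>\bar\lambda$, and otherwise*
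$$\mathrm{Reg}_T\le\frac{\lceil\log(1+\bar\lambda\log T)\rceil}{p}+\Big(\frac4\gamma+1\Big)\big(2+\log\log 2T\big)+\frac1\gamma+2^{2/\sigma}.$$

The theorem follows from four propositions, proved in Appendix C.

### 4.1 Localization Stage

Let $e$ be the point mass on a state that attains the maximum defining $\bar\lambda$. For $m\in[0,\bar\lambda]$, put
$$\nu^m=\frac{(1+m)\,e+(\bar\lambda-m)\,\mu}{1+\bar\lambda}\in\Delta(\Omega).$$
The plan $\mathrm{Test}(m)$ has $x_{a_0}=p\,\nu^m$ and all other components zero.

**Proposition 1.** *If $\lambda^\star>\bar\lambda$, every policy has zero regret. Otherwise, each localization round halves $J$ with probability at least $p$, and the expected number of these rounds is at most $\lceil\log(1+\bar\lambda\log T)\rceil/p$.*

From here on we assume $\lambda^\star\le\bar\lambda$, so that $\lambda^\star\in J$ in every round.

### 4.2 Safe Exploration Stage

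#### 4.2.1 Mixing until a constraint binds

Let $0\le\eta\le|J|/2$, and let $K=[\ell+\eta,\ r-\eta]$ be the trimmed interval. The plan $\mathrm{Mix}(J,\eta)$ is built in three steps.

1. **A strictly obedient plan $w$.** For each $a$, find a posterior $\nu_a$ that maximizes
$$\min_{b\ne a,\ \lambda\in\{\ell,r\}}g_{ab}(\nu_a,\lambda).$$
Let $B$ be the set of actions for which this maximum is positive. Put $w_a=(p/|A|)\,\nu_a$ for $a\in B$, and $w_a=0$ otherwise. Then $\sum_aw_a\le\mu$, so $w$ is a plan.

2. **An optimistic plan $x$.** Maximize $U(x)$ over plans that vanish outside $B$ and satisfy
$$\max\{g_{ab}(x_a,\ell),\ g_{ab}(x_a,r)\}\ge0\qquad\text{for all }a,b.\tag{1}$$
This is a linear program, because the maximum in (1) is attained at $r$ if $c_{ab}>0$ and at $\ell$ otherwise.

3. **The mixture $y$.** Return $y=(1-\theta)x+\theta w$ for the least $\theta\in[0,1]$ such that
$$g_{ab}(y_a,\lambda)\ge0\qquad\text{for all }a,b\text{ and all }\lambda\in K.\tag{2}$$
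It suffices to check (2) at the two cut points, and $\theta=1$ always satisfies it.

The next proposition is the main step. It bounds the weight $\theta$ by the probability of a signal whose constraint binds.

**Proposition 2.** *Suppose $\lambda^\star\in J$ and $|J|\le\sigma/2$. Then $B=A_{\rm rel}$ and $U(y)\ge\mathrm{OPT}-\theta$. If $\theta>0$, there are actions $a,b$ and a cut point $m$ such that*
$$g_{ab}(y_a,m)=0,\qquad c_{ab}\ne0,\qquad \theta\le\frac{|J|}{\gamma}\,|y_a|.\tag{3}$$

#### 4.2.2 Charging regret to progress

The signal $a$ in (3) shortens $J$ by at least $\eta$, whatever the receiver does. Any signal that recommends something other than a best response shrinks $J$ to length at most $\eta$. Write $J'$ for the interval after the update.

**Proposition 3.** *Under the hypotheses of Proposition 2, the regret of a round that plays $\mathrm{Mix}(J,\eta)$ is at most*
$$\frac{|J|}{\gamma}\Pr\big[\,|J'|\le|J|-\eta\,\big]+\Pr\big[\,|J'|\le\eta\,\big].\tag{4}$$
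*If $\eta=0$, it is at most $|J|/\gamma$.*

Summing (4) costs a constant for each step size, and there are $O(\log\log T)$ step sizes.

**Proposition 4.** *If $T\ge2^{2/\sigma}$, the safe exploration rounds have total expected regret at most $(4/\gamma+1)(2+\log\log2T)$.*

### 4.3 Commitment Stage

If $T<2^{2/\sigma}$, the regret is at most $T<2^{2/\sigma}$. Otherwise $1/\log T\le\sigma/2$, so Proposition 3 applies to every round after localization. Each commitment round then costs at most $1/(\gamma T)$, for a total of at most $1/\gamma$. Adding the bounds of Propositions 1 and 4 gives the regret bound in Theorem 2. Appendix C.5 checks the running time.

## 5 Extensions and Open Problems

The proof also covers priors and utilities that change between rounds and are announced in advance of each round. Suppose that every round's instance satisfies Assumptions 1 and 2, with utilities in $[0,1]$ and with $p$ and $\sigma$ bounded below uniformly. Suppose also that the sender knows a number $\lambda_0\ge\lambda^\star$ that is at most every round's $\bar\lambda$. Start from $J=[0,\lambda_0]$ and build each plan from the current instance. The one-round estimates are unchanged, and the counting arguments involve only $J$. The regret against the round-by-round optimum is therefore $O(\log\log T)$. A contextual result under a different uniformity assumption appears in [1].

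We have not tried to reduce the additive term $2^{2/\sigma}$. Our update relies on there being a single unknown parameter, so it does not address the question in [1] of a jointly unknown prior and bias.

## A Related Work (Detailed Discussion)

The closest work is [1]. Besides the model and both regret rates, we take three ideas from it: localizing to length $1/\log T$, recognizing relevant actions by strict feasibility, and probing at a binding constraint one step inside the interval. Our localization test is a closed-form version of the threshold tests of Chen et al. [4].

Kleinberg and Leighton [3] introduced the search that squares its step size. They also introduced the doubly exponential phases that we use in the lower bound. Feng, Tang and Xu [5] and Li and Lin [6] brought these ideas to persuasion with two actions. More recent work treats strategic receivers with unknown beliefs [11] and privately informed receivers [12].

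Perturbing a scheme toward strictly persuasive beliefs is a standard robustness device [9, 10]. For constrained bandits, Pacchiano et al. [8] use the least feasible mixture with a safe policy in their analysis. Hutchinson, Turan and Alizadeh [7] scale an optimistic action back until it is safe, and bound the retreat by the uncertainty at the action played. Our mixing step follows their pattern. What we add is to retreat only as far as the trimmed interval $K$ requires. The binding constraint then serves as the probe of the search in [3], and its probability pays for the retreat.

## B Missing Details in Section 3

### B.1 Proof of Theorem 1

As $\alpha^\star$ ranges over $[(q-\mu)/(1-\mu),1]$, the threshold $s$ ranges over $[q,1]$. Draw $s$ uniformly from $[q,1]$. Since $\mathbb E\,\nu_t=\mu$ for every $s$, the average regret is at least $\mathbb E L$, where
$$L=\sum_{t=1}^T\Big(\frac{\nu_t}{s}-\mathbf 1\{\nu_t\ge s\}\Big).$$
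The $t$-th term is at least $\nu_t$ if $\nu_t<s$, and at least $\nu_t-s$ otherwise. In particular, all terms are nonnegative.

Call $\nu_t$ a *query* if $\nu_t\ge q$. A query is *accepted* if $\nu_t\ge s$, and *rejected* otherwise. Let $\xi$ consist of the sender's coins and the random numbers that generate states and signals, so $\xi$ is independent of $s$. Other posteriors always produce action 0. Hence, given $\xi$, each query is determined by the answers to the earlier queries.

Take $T$ large, and set $F=\lfloor\frac12\log\log T\rfloor$ and $N_j=F^{3\cdot2^j}$. Then $\prod_{i<j}N_i=N_j/F^3$ and $\sum_{j=0}^FN_j=T^{o(1)}$. Consider the event
$$E=\Big\{\sum_t\nu_t\ge\mu T/2\ \text{ and }\ L\le qF\Big\}.$$

On $E$ there are at most $F$ rejections, since each adds at least $q$ to $L$. There are also at least $\sum_t\nu_t-L\ge\mu T/2-qF>\sum_{j=0}^FN_j$ queries. The rejections divide the accepted queries into runs $0,1,\dots,F$, some possibly empty. Some run $j$ must therefore have at least $N_j$ members. Take the first such $j$.

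The lengths of the earlier runs have at most $\prod_{i<j}N_i=N_j/F^3$ possible values. Together with $\xi$, they determine the first $N_j$ queries of run $j$. If $\nu$ is the smallest of these queries, then
$$0\le N_j(\nu-s)\le L\le F.$$
For each $\xi$ and $j$, this confines $s$ to $N_j/F^3$ intervals of length $F/N_j$. Summing over $j$ gives
$$\Pr[E]\le\frac{F+1}{(1-q)F^2}=o(1).$$

Finally, $\sum_t\nu_t$ is at most $T$ and has mean $\mu T$, so it is at least $\mu T/2$ with probability at least $\mu/2$. Thus $\Pr[L>qF]\ge\mu/2-o(1)$, and $\mathbb EL\ge(\mu/2-o(1))\,qF$. ∎

## C Missing Details in Section 4

### C.1 Proof of Proposition 1

For $b\ne a_0$ and any posterior $\nu$, the function $g_{a_0b}(\nu,\cdot)$ is strictly increasing. By the definition of $\bar\lambda$, we have $g_{a_0b}(\nu,\bar\lambda)\ge0$ at every point mass $\nu$, and hence at every posterior. So if $\lambda^\star>\bar\lambda$, the receiver always takes $a_0$, and every scheme earns $u_S(a_0)\cdot\mu$.

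Otherwise, note that $\min_{b\ne a_0}g_{a_0b}(e,\bar\lambda)=0$ and
$$\nu^m+m\mu=\frac{1+m}{1+\bar\lambda}\,(e+\bar\lambda\mu).$$
Hence $\min_{b\ne a_0}g_{a_0b}(\nu^m,m)=0$. It follows that $a_0$ is the only best response to $\nu^m$ when $\lambda>m$, and is not a best response when $\lambda<m$. Whichever action follows $\nu^m$, the set $\Lambda$ lies on one side of the midpoint $m$, and the update halves $J$.

This posterior appears with probability at least $p$ in each localization round. The stage contains at most $\lceil\log(1+\bar\lambda\log T)\rceil$ halvings, which gives the bound on its expected length. ∎

### C.2 Proof of Proposition 2

*The action set.* If $a\in B$, then for each $b\neq a$ the function $g_{ab}(\nu_a,\cdot)$ is positive at $\ell$ and $r$, and hence at $\lambda^\star$. So $a\in A_{\rm rel}$.

Conversely, let $a\in A_{\rm rel}$. Some posterior $\nu$ has $g_{ab}(\nu,\lambda^\star)\ge\sigma$ for all $b\ne a$. The slopes have absolute value at most 1 and $|J|\le\sigma/2$, so $g_{ab}(\nu,\cdot)\ge\sigma/2$ on $J$. Therefore $B=A_{\rm rel}$, and
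$$g_{ab}(w_a,\lambda)\ge\gamma\qquad\text{for all }a\in B,\ b\ne a,\ \lambda\in J.\tag{5}$$

*The value.* Take any distribution of posteriors with mean $\mu$, and put $x^\star_a=\mathbb E[\nu\,\mathbf 1\{a^\star(\nu)=a\}]$. This is a plan of value $\mathbb E\,V(\nu)$. It vanishes outside $B$ by Assumption 2. By linearity, $g_{ab}(x^\star_a,\lambda^\star)\ge0$, so $x^\star$ satisfies (1). Hence $U(x)\ge\mathrm{OPT}$, and
$$U(y)\ge(1-\theta)\,U(x)\ge\mathrm{OPT}-\theta.$$

*The binding constraint.* Suppose $\theta>0$. Then $g_{ab}(y_a,m)=0$ for some $a\in B$, some $b\ne a$ and some cut point $m$. Otherwise these finitely many constraints would all be strict, and $\theta$ could be lowered. By (1), $g_{ab}(x_a,m)\ge-|c_{ab}|\,|x_a|\,|J|$. Combining this with (5),
$$\theta\gamma\ \le\ \theta\,g_{ab}(w_a,m)\ =\ -(1-\theta)\,g_{ab}(x_a,m)\ \le\ |c_{ab}|\,|J|\,(1-\theta)|x_a|\ \le\ |c_{ab}|\,|J|\,|y_a|.$$
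The left side is positive, so $c_{ab}\ne0$. Since $|c_{ab}|\le1$, (3) follows. ∎

### C.3 Proof of Proposition 3

Suppose a signal $a\in B$ is sent and the receiver takes action $d$. The affine function $h=g_{ad}(y_a,\cdot)$ is nonnegative on $K$ by (2). It is nonpositive on $\Lambda$, and $\lambda^\star\in\Lambda$. There are two cases.

**(i) $c_{ad}\ne0$.** If $h$ is increasing, then $\Lambda\subseteq(-\infty,\ell+\eta]$. If it is decreasing, then $\Lambda\subseteq[r-\eta,\infty)$. Either way, $|J'|\le\eta$.

**(ii) $c_{ad}=0$**, which includes $d=a$. Then $h$ is constant, and hence zero. So $\Lambda$ is exactly the set of $\lambda$ at which $a$ is a best response. In particular, $a$ is a best response at $\lambda^\star$.

*The payoff.* If $a$ is a best response at $\lambda^\star$, then $V(\nu)\ge u_S(a)\cdot\nu$ at the realized posterior, by Assumption 2 and $B=A_{\rm rel}$. If it is not, we are in case (i), and $V(\nu)\ge0\ge u_S(a)\cdot\nu-1$. The spare signal earns at least zero. Since $U(y)\ge\mathrm{OPT}-\theta$, the regret of the round is at most
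$$\theta+\Pr[\,|J'|\le\eta\,].$$
If $\eta=0$, then $\lambda^\star\in K$, so every recommendation is a best response. The regret is then at most $\theta$, and $\theta\le|J|/\gamma$ by (3).

*The weight.* It remains to bound $\theta$ by the first term of (4). Suppose $\theta>0$, take $a,b,m$ from (3), and suppose that signal $a$ is sent.

In case (i), $|J'|\le\eta\le|J|-\eta$. In case (ii), $g_{ab}(y_a,\cdot)$ is nonnegative on $\Lambda$. It is strictly monotone and vanishes at $m$, so $\Lambda$ lies on one side of $m$. The update discards the other side of $J$, whose length is at least $\eta$.

Thus $|y_a|\le\Pr[\,|J'|\le|J|-\eta\,]$, and (3) gives the required bound. ∎

### C.4 Proof of Proposition 4

A safe exploration round with step $\eta=2^{-2^k}$ satisfies
$$2\eta\le|J|\le2\sqrt\eta .$$
For $k\ge1$, the upper bound holds because the larger step $\sqrt\eta$ was not chosen. For $k=0$, it holds because $|J|\le1$. Since $|J|>1/T$, we get $2^{2^k}<4T^2$. So at most $2+\log\log2T$ step sizes can occur.

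Since $T\ge2^{2/\sigma}$, Proposition 3 applies. It bounds the expected regret of the stage by the expectation of
$$\sum_{\text{rounds}}\Big(\frac{|J|}{\gamma}\,\mathbf 1\{|J'|\le|J|-\eta\}+\mathbf 1\{|J'|\le\eta\}\Big).$$
Fix a step size $\eta$ and a realization of the process. The interval never grows, so the first indicator equals 1 in at most $2\sqrt\eta/\eta$ rounds with this step. Each such round contributes at most $2\sqrt\eta/\gamma$, for a total of at most $4/\gamma$. The second indicator equals 1 at most once, because afterward $|J|<2\eta$. Each step size therefore contributes at most $4/\gamma+1$. ∎

### C.5 Running time

Assume the instance is given by rational numbers. A round solves at most $|A|+1$ linear programs of polynomial size. The weight $\theta$ and the set $\Lambda$ are each determined by polynomially many linear inequalities in one variable.

Only $J$ is carried from one round to the next. Each of its endpoints has the form $i\bar\lambda/2^n+j/2^{2^k}$ with integers $i$ and $j$, where $n\le\lceil\log(1+\bar\lambda\log T)\rceil$ and $2^{2^k}<4T^2$. The endpoints lie in $[0,\bar\lambda]$, so their bit length is polynomial in the instance size and $\log T$. Each round therefore takes polynomial time, which completes the proof of Theorem 2. ∎
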